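\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal Regularity for Moving Mixed Boundary Conditions]{Sharp Maximal $L^p(L^q)$-Regularity for Moving Mixed Boundary Conditions}
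\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the heat equation with a moving interface between Dirichlet and Neumann conditions, we show that $\max\{\frac12,\frac54-\frac1q\}$ is the critical H\"older exponent of the motion for maximal $L^p(L^q)$-regularity. For Lipschitz interfaces and measurable coefficients, every exponent above $\frac12$ suffices if $q$ is close to $1$.
\end{abstract}

\keywords{non-autonomous maximal regularity, mixed boundary conditions, time dependent form domains}
\subjclass[2020]{Primary 35B65; Secondary 35K20, 47D06.}

\maketitle

\section{Introduction}

This article is about strong solutions of the non-autonomous Cauchy problem
\begin{equation}\label{nacp}\tag{NACP}
\dot u(t)+A(t)u(t)=f(t),\qquad u(0)=u_0,
\end{equation}
where $A(t)=1-\divv(a\nabla\,\cdot\,)$ carries a Dirichlet condition on a moving part $D(t)$ of the boundary of a domain $\Omega$, and the conormal condition on the rest. Let $p,q\in(1,\infty)$. A \emph{strong solution in $L^p(L^q)$} is a function $u\in W^{1,p}(0,T;L^q(\Omega))$ with $u(t)\in\dom A(t)$ that satisfies \eqref{nacp} almost everywhere. The problem has \emph{maximal $L^p(L^q)$-regularity} if, for $u_0=0$, every $f\in L^p(0,T;L^q(\Omega))$ has exactly one such solution. We ask how regularly the interface $\Gamma(t)$ between the two boundary conditions has to move.

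For operators given by forms with a fixed domain, the critical H\"older exponent in time is $\frac12$. See \cite{OS10} and \cite{HO15} for positive results, \cite{Fac17} and \cite{Nie26} for counterexamples, and \cite{Fac15} for results in $L^q$. These theorems do not apply here, because the form domain changes with $D(t)$. A smooth motion can be removed by a change of variables, but this creates a drift term that contains the velocity of $\Gamma(t)$.

Moving mixed boundary conditions are a classical example of an evolution equation with variable domain \cite{Lio61,Bai71,GS96}. The closest earlier result is due to Savar\'e \cite{Sav97}. He proved maximal $L^2(L^2)$-regularity for $C^{1,1}$ domains and interfaces, provided that the Dirichlet part expands at a controlled speed. More recently, Choi, Dong and Li \cite{CDL21,CDL22} allowed rough motions and estimated $\nabla u$ in Lebesgue spaces, and Dong and Li \cite{DL21} treated inhomogeneous boundary data. In \cite{CDL21,CDL22} the time derivative is only a distribution of order $-1$ in space. We know of no result that gives strong solutions for general H\"older continuous motions, even if $p=q=2$.

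We determine the critical exponent for all $p$ and $q$. Suppose that $\partial\Omega$ is $C^1$ near the interfaces, that these are $C^1$, and that $a$ is continuous. We prove maximal $L^p(L^q)$-regularity for every $\beta$-H\"older motion with
\[
\beta>\max\Bigl\{\frac12,\ \frac54-\frac1q\Bigr\}.
\]
For every smaller $\beta$ it fails, already for the Laplacian on a smooth domain. If $q>\frac43$ it also fails at the critical exponent. Thus the condition in $L^2$ is exactly $\beta>\frac34$, and for $q\ge4$ even a motion with constant speed destroys maximal regularity. The positive result extends to Lipschitz interfaces and measurable coefficients, with an exponent that equals $\frac12$ for $q$ near $1$. Our hypothesis allows nowhere differentiable motions. It does not contain that of Savar\'e, which restricts the motion in one direction only.

The number $\frac54-\frac1q$ can be guessed as follows. At distance $r$ from the interface a solution has size $r^{1/2}$. It feels the velocity of the interface averaged over times of length $r^2$, which has size $r^{2\beta-2}$. So $\dot u$ should have size $r^{2\beta-5/2}$, and this lies in $L^q$ near a set of codimension two if and only if $\beta>\frac54-\frac1q$.

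The article is arranged as follows. Section~\ref{sec:background} fixes the setting. Section~\ref{sec:abstract} contains an abstract criterion of Acquistapace--Terreni type. In Section~\ref{sec:elliptic} we prove a Hardy inequality at the interface and estimate the effect of changing the Dirichlet part. These results are combined in Theorem~\ref{thm:main}. The counterexamples are given in Theorem~\ref{thm:sharp}.

\section{Mathematical Background}\label{sec:background}

\subsection{Mixed boundary conditions via forms}

Let $N\ge2$, let $\Omega\subset\IR^N$ be a bounded Lipschitz domain, and let $a$ be a measurable real symmetric matrix function with $\Lambda^{-1}\le a\le\Lambda$. We write $\langle u,v\rangle=\int_\Omega uv$, and $q'$ is the conjugate exponent of $q$. For a closed set $D\subset\partial\Omega$, let $V_D$ be the closure in $H^1(\Omega)$ of the Lipschitz functions that vanish near $D$. The form
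\[
\mathfrak a(u,v)=\int_\Omega a\nabla u\cdot\nabla v+uv,\qquad u,v\in V_D,
\]
defines a self-adjoint operator $A_D$ on $L^2(\Omega)$. Its semigroup is positive and has norm at most $e^{-\tau}$ on $L^q(\Omega)$ for $1\le q\le\infty$. We use the same symbol $A_D$ for all realizations. For $1<q<\infty$, those on $L^q$ and $L^{q'}$ are adjoint to each other. The semigroup is dominated by the one with $D=\emptyset$, so its kernel satisfies
\begin{equation}\label{eq:gauss}
0\le k_\tau(x,y)\le C\tau^{-N/2}e^{-c|x-y|^2/\tau},\qquad\tau>0,
\end{equation}
with constants independent of $D$. For these facts see \cite[Chapters 2, 4 and 6]{Ouh05}.

Given closed sets $D(t)$, $t\in[0,T]$, we put $A(t)=A_{D(t)}$.

\begin{lemma}\label{lem:positive}
A real strong solution of \eqref{nacp} with $f\ge0$ and $u_0\ge0$ is non-negative. In particular, strong solutions are unique.
\end{lemma}

\begin{proof}
For real $w\in\dom A_D$ we have $\norm{(e^{-\tau A_D}w)^+}_q\le\norm{w^+}_q$. Differentiation at $\tau=0$ gives $\langle A_Dw,(w^+)^{q-1}\rangle\ge0$. Hence $w=-u$ satisfies $\frac{d}{dt}\norm{w^+}_q^q\le0$.
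\end{proof}

By the closed graph theorem, maximal regularity implies that $\dot u$ and $A(\cdot)u$ are bounded in $L^p(L^q)$ by a multiple of the norm of $f$.

\subsection{Moving Dirichlet parts}

Let $\Gamma(t)$ be the boundary of $D(t)$ relative to $\partial\Omega$. We assume that it is non-empty and set $d_t(x)=\dist(x,\Gamma(t))$. Let $B_r$ be the ball of radius $r$ about $0$, and put
\[
B_r^+=B_r\cap\{y_N>0\},\qquad H=\{y\in\IR^N:y_N=0,\ y_1\le0\}.
\]

\begin{definition}
Let $M\ge1$ and $\beta\in(0,1]$.
\begin{enumerate}
\item $(D(t))$ is a \emph{Lipschitz family} if for all $t$ and $x\in\Gamma(t)$ there is an $M$-bi-Lipschitz map $\Phi$ from a neighborhood $O$ of $x$ onto $B_1$ with $\Phi(x)=0$, $\Phi(O\cap\Omega)=B_1^+$ and $\Phi(O\cap D(t))=B_1\cap H$.
\item It is a \emph{$C^1$ family} if, in addition, the maps $\Phi^{-1}$ can be chosen with uniformly equicontinuous derivatives.
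\item It is \emph{$\beta$-H\"older} if $d_t(x)\le M|t-s|^\beta$ for all $s,t\in[0,T]$ and all $x$ in the symmetric difference $D(t)\triangle D(s)$.
\end{enumerate}
\end{definition}

Condition (a) is a uniform version of Gr\"oger's regularity condition \cite{Gro89}. Condition (c) only bounds the width of the region swept by the interface. The charts need not depend regularly on $t$. For a Lipschitz family, the part of $\Gamma(t)$ in a ball of radius $\ell\le1$ is covered by $C(\ell/r)^{N-2}$ balls of radius $r\le\ell$. Therefore every cube $K$ of side length $\ell$ satisfies
\begin{equation}\label{eq:codim}
|\{x\in K:d_t(x)<r\}|\le C(r/\ell)^2|K|,\qquad 0<r\le\ell\le1.
\end{equation}

\subsection{Vector-valued harmonic analysis}

Let $(\epsilon_k)$ be independent random signs. A set $\mathcal T$ of operators on a Banach space $X$ is \emph{$\mathcal R$-bounded} if
\[
\IE\Bigl\lVert\sum\epsilon_kT_kx_k\Bigr\rVert\le C\,\IE\Bigl\lVert\sum\epsilon_kx_k\Bigr\rVert
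\]
for all finite choices of $T_k\in\mathcal T$ and $x_k\in X$. This property is preserved by sums, products, multiplication with bounded scalars, and averaging. On $L^q$ it means that the diagonal operators $(T_k)$ are uniformly bounded on $L^q(\ell^2)$.

The spaces $L^q$, $1<q<\infty$, are UMD spaces. If $X$ is a UMD space, a scalar function with $|m(\xi)|+|\xi m'(\xi)|\le C$ is a Fourier multiplier on $L^p(\IR;X)$ of norm $\lesssim C$. A standard consequence is
\begin{equation}\label{eq:lp}
\Bigl\lVert\sum F_k\Bigr\rVert_{L^p(\IR;X)}\lesssim\IE\Bigl\lVert\sum\epsilon_kF_k\Bigr\rVert_{L^p(\IR;X)}
\end{equation}
for functions $F_k$ with spectrum in $\{2^k/6\le|\xi|\le2^{k+2}\}$. We refer to \cite{KW04} for this material. Finally, $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$.

\section{Maximal Regularity via Resolvent Differences}\label{sec:abstract}

\begin{theorem}\label{thm:abstract}
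Let $X$ be a UMD space and $\theta\in(\frac\pi2,\pi)$. Let $(A(t))_{t\in[0,T]}$ be densely defined, boundedly invertible operators whose resolvent sets contain $-\Sigma_\theta$, and put $m_t(\lambda)=A(t)(\lambda+A(t))^{-1}$. Suppose that there are $\gamma_j\in[0,1]$ and $\alpha_j>\gamma_j$, $j=0,1,2$, such that the following holds for $s,t\in[0,T]$ and $\lambda\in\Sigma_\theta$.
\begin{enumerate}
\item The set of all $m_t(\lambda)$ is $\mathcal R$-bounded, and $\norm{A(t)^{-1}}\le C$.
\item $\norm{m_t(\lambda)-m_s(\lambda)}\le C|t-s|^{\alpha_0}|\lambda|^{\gamma_0}$.
\item $\norm{m_t(\lambda)(A(s)^{-1}-A(t)^{-1})}\le C\sum_{j=1}^2|t-s|^{\alpha_j}|\lambda|^{\gamma_j-1}$.
\end{enumerate}
Then for $p\in(1,\infty)$, $f\in L^p(0,T;X)$ and $u_0\in(X,\dom A(0))_{1-1/p,p}$ the problem \eqref{nacp} has a solution with
\[
\norm{u}_{W^{1,p}(0,T;X)}+\norm{A(\cdot)u}_{L^p(0,T;X)}\lesssim\norm f_{L^p(0,T;X)}+\norm{u_0}_{(X,\dom A(0))_{1-1/p,p}}.
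\]
\end{theorem}

Assumption (c) is the condition of Acquistapace and Terreni \cite{AT87}. When it has a single term with $\alpha_j\le1$, maximal regularity is due to Hieber and Monniaux \cite{HM00} in Hilbert spaces and to Portal and \v Strkalj \cite{PS06} in UMD spaces. In our application one of the two terms has no decay in $\lambda$. We therefore give a proof, which follows their strategy.

\begin{proposition}\label{prop:apriori}
Assume in addition that $A(\cdot)$ is a norm continuous family of bounded operators. Then the solution with $u_0=0$ satisfies $\norm{A(\cdot)u}_p\le C\norm f_p$, where $C$ depends only on $X,p,T,\theta$ and the constants in {\normalfont(a)--(c)}.
\end{proposition}

\begin{proof}
Put $g=A(\cdot)u$. Integrating the derivative of $s\mapsto e^{-(t-s)A(t)}u(s)$ over $(0,t)$ gives $g=Sf+Qg$, where
\begin{align*}
Sf(t)&=\int_0^tA(t)e^{-(t-s)A(t)}f(s)\,ds,\\
Qg(t)&=\int_0^tA(t)^2e^{-(t-s)A(t)}(A(s)^{-1}-A(t)^{-1})g(s)\,ds.
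\end{align*}
We have $A(t)^2e^{-\tau A(t)}=-\frac1{2\pi i}\int\lambda e^{\tau\lambda}m_t(\lambda)\,d\lambda$, with integration over the boundary of a sector of angle between $\frac\pi2$ and $\theta$. By (c), the kernel of $Q$ has norm $\lesssim\sum_{j=1}^2(t-s)^{\alpha_j-\gamma_j-1}$. Hence $Q$ has norm at most $\frac12$ for the equivalent norm $\norm{e^{-\omega t}g}_p$ if $\omega$ is large. It remains to bound $S$.

Extend $A$ by constants to $\IR$ and let $b(t,\xi)=m_t(i\xi)$. For smooth $f$ with compact support in $(0,T)$,
\[
Sf(t)=\frac1{2\pi}\int e^{it\xi}b(t,\xi)\hat f(\xi)\,d\xi.
\]
Direct differentiation yields
\begin{equation}\label{eq:symbol}
\partial_\xi^jb=(-i)^jj!\,b\,(A(t)^{-1}b)^j,\qquad \xi^j\partial_\xi^jb=(-1)^jj!\,b\,(1-b)^j.
\end{equation}
Take a smooth partition $1=\varphi_0(\xi)+\sum_{k\ge1}\varphi(2^{-k}\xi)$, where $\varphi_0$ has compact support and $\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$. By the first formula in \eqref{eq:symbol}, the part of $S$ with symbol $\varphi_0b$ has a kernel of norm $\lesssim(1+|t-s|)^{-2}$, so it is bounded.

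Let $\psi$ be smooth, supported in $\{\frac13\le|\xi|\le3\}$ and equal to $1$ on the support of $\varphi$. A Fourier expansion on $[-\pi,\pi]$ gives
\[
\varphi(\xi)b(t,2^k\xi)=\sum_{l\in\mathbb Z}b_{kl}(t)e^{il\xi}\psi(\xi).
\]
Integrate by parts three times in the formula for $b_{kl}$, and use the second formula in \eqref{eq:symbol} together with (a) and (b). This shows that the operators $(1+|l|)^3b_{kl}(t)$ form an $\mathcal R$-bounded set and that
\[
\norm{b_{kl}(t)-b_{kl}(s)}\lesssim(1+|l|)^{-3}|t-s|^{\alpha_0}2^{k\gamma_0}.
\]
We have to estimate $\sum_{k,l}b_{kl}f_{kl}$, where $\hat f_{kl}(\xi)=e^{il2^{-k}\xi}\psi(2^{-k}\xi)\hat f(\xi)$. Let $\eta$ be a Schwartz function with integral $1$ and spectrum in $[-\frac16,\frac16]$, and put $b_{kl}^\#=b_{kl}*2^k\eta(2^k\cdot)$. Then
\[
\norm{(b_{kl}-b^\#_{kl})f_{kl}}_p\lesssim(1+|l|)^{-3}2^{-k(\alpha_0-\gamma_0)}\norm f_p,
\]
which is summable in $k$ and $l$. The functions $b^\#_{kl}f_{kl}$ satisfy the spectral condition in \eqref{eq:lp}. By $\mathcal R$-boundedness and the multiplier theorem,
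\[
\Bigl\lVert\sum_kb^\#_{kl}f_{kl}\Bigr\rVert_p\lesssim(1+|l|)^{-3}\,\IE\Bigl\lVert\sum_k\epsilon_kf_{kl}\Bigr\rVert_p\lesssim(1+|l|)^{-2}\norm f_p.
\]
Summation over $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
First let $u_0=0$. The Yosida approximations $A_n(t)=n\,m_t(n)$ are bounded, and norm continuous by (b). They satisfy $A_n(t)^{-1}=A(t)^{-1}+\frac1n$ and
\[
A_n(t)(\lambda+A_n(t))^{-1}=\frac n{n+\lambda}\,m_t\Bigl(\frac{n\lambda}{n+\lambda}\Bigr).
\]
For $\lambda\in\Sigma_\theta$ we have $\frac{n\lambda}{n+\lambda}\in\Sigma_\theta$ and $|\frac n{n+\lambda}|\le1/\sin\theta$. So (a)--(c) hold for $A_n$ uniformly in $n$. By Proposition~\ref{prop:apriori}, the corresponding solutions $u_n$ are bounded in $W^{1,p}(0,T;X)$, and $g_n=A_n(\cdot)u_n$ is bounded in $L^p(0,T;X)$. Let $u$ and $g$ be weak limits along a subsequence. Then $\dot u+g=f$ and $u(0)=0$. From $u_n=A(\cdot)^{-1}g_n+g_n/n$ we get $u=A(\cdot)^{-1}g$, as required.

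For general $u_0$, the trace method of real interpolation provides a function $w\in W^{1,p}(-1,0;X)\cap L^p(-1,0;\dom A(0))$ with $w(-1)=0$, $w(0)=u_0$ and controlled norm. On $[-1,0]$ put $A(t)=A(0)$ and $f=\dot w+A(0)w$, and apply the first part on $[-1,T]$. By uniqueness for the autonomous equation, the solution equals $w$ on $[-1,0]$.
\end{proof}

\section{Estimates for Operators with Mixed Boundary Conditions}\label{sec:elliptic}

Throughout this section $q\in(1,\infty)$. We write $\mathcal M$ for the Hardy--Littlewood maximal operator, applied to extensions by zero.

\subsection{The $\mathcal R$-boundedness assumption}

The following argument is that of \cite[Propositions 4.4 and 4.5]{Fac15}.

\begin{lemma}\label{lem:rbound}
There is $\theta>\frac\pi2$ such that the operators $A_D(\lambda+A_D)^{-1}$, with $\lambda\in\Sigma_\theta$ and $D\subset\partial\Omega$ closed, form an $\mathcal R$-bounded set on $L^q(\Omega)$.
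\end{lemma}

\begin{proof}
Fix finitely many sets $D_j$ and numbers $r_j>0$, and consider the diagonal operator with entries $r_jz(r_jz+A_{D_j})^{-1}$. By self-adjointness it is bounded on $L^2(\ell^2)$ for $|\arg z|\le\pi-\eps$. For $|\arg z|\le\frac\pi2-\eps$ its entries are dominated by $C_\eps\mathcal M$, because of \eqref{eq:gauss}. By the Fefferman--Stein inequality it is then bounded on $L^r(\ell^2)$ for all $r\in(1,\infty)$. These bounds do not depend on $D_j$ and $r_j$. Stein interpolation with small $\eps$ gives a bound on $L^q(\ell^2)$ on the two rays $\arg z=\pm\theta$, for some $\theta>\frac\pi2$. So the operators $\lambda(\lambda+A_D)^{-1}$ with $\lambda$ on these rays form an $\mathcal R$-bounded set. Those with $\lambda\in\Sigma_\theta$ are averages of them by the Poisson formula.
\end{proof}

\subsection{Decay at the interface}

\begin{proposition}\label{prop:decay}
Let $(D(t))$ be a Lipschitz family. There is $\mu\in(0,\frac12]$, depending only on $N$, $M$ and $\Lambda$, such that for each $\nu\in(0,\mu)$
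\[
e^{-\tau A(t)}1\le C_\nu\,(d_t/\sqrt\tau)^\nu,\qquad 0<\tau\le1,\quad t\in[0,T].
\]
For a $C^1$ family and $a\in C(\overline\Omega)$ this holds with $\mu=\frac12$.
\end{proposition}

\begin{proof}
Let $w=(1+\tau A(t))^{-1}1$. Since $e^{-\tau A(t)}1$ decreases in $\tau$, it is at most $2w$. Moreover $0\le w\le1$ and $|\divv(a\nabla w)|\le1/\tau$. Transfer $w$ to $B_1^+$ by a chart at a point of $\Gamma(t)$, and reflect evenly in $y_N$. We obtain $W\in H^1(B_1)$ with $0\le W\le1$ and zero trace on $H$, which solves a uniformly elliptic equation
\[
-\divv(\hat a\nabla W)=F\quad\text{in }B_1\setminus H,\qquad|F|\lesssim1/\tau.
\]
It suffices to prove $\omega(r)\coloneqq\sup_{B_r}W\lesssim(r/\sqrt\tau)^\nu$.

Halving the polar angle in the $(y_1,y_N)$-plane maps $B_1\setminus H$ onto a half ball and preserves $|y|$. The derivatives of this map and of its inverse are bounded. So $W$ becomes a solution of a uniformly elliptic equation with zero Dirichlet data on the flat face. The boundary H\"older estimate \cite[Theorem 8.27]{GT01}, used in a half ball of radius $\sqrt\tau$, proves the first assertion.

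In the $C^1$ case we make a linear change of variables before reflecting, so that the coefficient matrix at $0$ becomes a multiple of the identity. After an orthogonal map, the half space and $H$ are in their original positions. Dividing the equation by a constant, we find for each $\eps>0$ a radius $R_0\le1$, independent of the chart, such that $|\hat a-I|\le\eps$ on $B_{R_0}$. We claim that for $R\le R_0$ and $\vartheta\le\frac14$
\begin{equation}\label{eq:step}
\omega(\vartheta R)\le C(\vartheta^{1/2}+\eps\vartheta^{-N/2})\,\omega(R)+C_\vartheta R^2\norm F_\infty.
\end{equation}
By scaling let $R=1$. Let $W_0$ be harmonic in $O=B_{1/2}\setminus H$ with $W-W_0\in H^1_0(O)$. Testing with $W-W_0$ and using Caccioppoli's inequality for $W$, we get
\[
\norm{W-W_0}_{L^2(O)}\lesssim\eps\,\omega(1)+\norm F_\infty.
\]
The function $Z(y)=\Re\sqrt{y_1+iy_N}$ is harmonic off $H$. In $O$ it satisfies $0\le Z\le1$ and $\Delta Z^2\ge\frac12$. Hence $\Theta=|y|^2+4N(2Z-Z^2)\in H^1(O)$ is superharmonic, and $\Theta\ge|y|^2$. The maximum principle gives
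\[
0\le W_0\le4\omega(1)\Theta\lesssim\omega(1)|y|^{1/2}.
\]
Since $W\ge0$ vanishes on $H$, it satisfies $-\divv(\hat a\nabla W)\le|F|$ in all of $B_1$. The local boundedness estimate \cite[Theorem 8.17]{GT01} on $B_{2\vartheta}$ now yields \eqref{eq:step}.

Given $\nu<\frac12$, choose first $\vartheta$ and then $\eps$ so that the factor in front of $\omega(R)$ is at most $\vartheta^\nu$. Iterating \eqref{eq:step} from $R=R_0\sqrt\tau$ proves the second assertion.
\end{proof}

\begin{proposition}\label{prop:hardy}
With $\mu$ as in Proposition~\ref{prop:decay}, let $0<\sigma<\min\{2,\mu+\frac2q\}$. Then, uniformly in $t$,
\[
\norm{d_t^{-\sigma}u}_q\lesssim\norm u_q^{1-\sigma/2}\norm{A(t)u}_q^{\sigma/2},\qquad u\in\dom A(t)\subset L^q(\Omega).
\]
\end{proposition}

\begin{proof}
Let $\tau\le1$. The semigroup law and \eqref{eq:gauss} give
\[
k_\tau(x,y)\lesssim\tau^{-N/2}(e^{-\tau A(t)/2}1)(x).
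\]
Apply Proposition~\ref{prop:decay} and take a weighted geometric mean with \eqref{eq:gauss}. For each $\nu<\mu$ we obtain, with a smaller $c>0$,
\[
k_\tau(x,y)\lesssim\min\{1,d_t(x)/\sqrt\tau\}^\nu\,\tau^{-N/2}e^{-c|x-y|^2/\tau}.
\]
On a cube $K$ of side length $\sqrt\tau$ this implies
\[
|e^{-\tau A(t)}f|\lesssim\min\{1,d_t/\sqrt\tau\}^\nu\inf_K\mathcal Mf.
\]
Choose $\nu$ with $(\sigma-\nu)q<2$. By \eqref{eq:codim},
\[
\int_Kd_t^{-\sigma q}\min\{1,d_t/\sqrt\tau\}^{\nu q}\lesssim\tau^{-\sigma q/2}|K|.
\]
Summation over a grid of cubes gives $\norm{d_t^{-\sigma}e^{-\tau A(t)}f}_q\lesssim\tau^{-\sigma/2}\norm f_q$. This extends to $\tau>1$ because the semigroup decays exponentially. Since $\sigma<2$, the Laplace transform yields
\[
\norm{d_t^{-\sigma}u}_q\lesssim\lambda^{\sigma/2-1}\norm{(\lambda+A(t))u}_q,\qquad\lambda>0.
\]
Now take $\lambda=\norm{A(t)u}_q/\norm u_q$.
\end{proof}

\subsection{Changing the Dirichlet part}

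The next lemma says that two resolvents differ only near the set where the boundary conditions differ. It uses no regularity of the Dirichlet parts. Cut-offs combined with boundary decay are a familiar tool in domain perturbation, see \cite{Dav00}, and a cut-off at the interface is also used in \cite{CDL21}.

\begin{lemma}\label{lem:local}
There is $c_1>0$, depending only on $q$ and $\Lambda$, with the following property. Let $D,\tilde D\subset\partial\Omega$ be distinct closed sets and $\delta>0$. Put
\[
R=(\delta^{-2}+A_D)^{-1},\qquad\tilde R=(\delta^{-2}+A_{\tilde D})^{-1},\qquad w=e^{-c_1\dist(\cdot,\,D\triangle\tilde D)/\delta}.
\]
Then $|\langle(R-\tilde R)F,G\rangle|\le C(q,\Lambda)\,\delta^2\norm{wF}_q\norm{wG}_{q'}$ for all $F\in L^q$ and $G\in L^{q'}$.
\end{lemma}

\begin{proof}
First let $q=2$, $u=RF$ and $v=\tilde RG$. If $c_1$ is small, testing the equation for $u$ with $w^2\bar u$ gives the Agmon type estimate
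\[
\norm{wu}_2+\delta\norm{w\nabla u}_2\lesssim\delta^2\norm{wF}_2,
\]
and likewise for $v$. Let $\chi$ be a Lipschitz cut-off with $|\nabla\chi|\le1/\delta$ that equals $1$ within distance $\delta$ of $D\triangle\tilde D$ and $0$ beyond distance $2\delta$. Then $(1-\chi)u\in V_{\tilde D}$ and $(1-\chi)v\in V_D$. Using these as test functions for $v$ and $u$, we find
\begin{align*}
\langle(R-\tilde R)F,G\rangle&=\langle u,G\rangle-\langle F,v\rangle\\
&=\langle\chi u,G\rangle-\langle F,\chi v\rangle+\int_\Omega a\nabla\chi\cdot(v\nabla u-u\nabla v).
\end{align*}
Since $w\gtrsim1$ on the support of $\chi$, the claim follows for $q=2$.

Thus $w^{-z}(R-\tilde R)w^{-z}$ has norm $\lesssim\delta^2$ on $L^2$ for $\Re z=1$. For $\Re z=0$ it has norm at most $2\delta^2$ on $L^1$ and on $L^\infty$. Stein interpolation gives the claim for general $q$, with $c_1$ replaced by $2c_1/\max\{q,q'\}$.
\end{proof}

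\section{Maximal Regularity for Moving Dirichlet Parts}

\begin{theorem}\label{thm:main}
Let $(D(t))_{t\in[0,T]}$ be a $\beta$-H\"older Lipschitz family, and let $q\in(1,\infty)$. Suppose that one of the following holds.
\begin{enumerate}
\item The family is $C^1$, the matrix $a$ is continuous on $\overline\Omega$, and
\[
\beta>\max\Bigl\{\frac12,\ \frac54-\frac1q\Bigr\}.
\]
\item With $\mu=\mu(N,M,\Lambda)>0$ from Proposition~\ref{prop:decay},
\[
\beta>\max\Bigl\{\frac12,\ \frac14+\frac1{2\mu q'}\Bigr\}.
\]
\end{enumerate}
Then \eqref{nacp} has maximal $L^p(L^q)$-regularity for all $p\in(1,\infty)$. More precisely, for all $f\in L^p(0,T;L^q(\Omega))$ and $u_0\in(L^q,\dom A(0))_{1-1/p,p}$ there is a unique strong solution, and
\[
\norm u_{W^{1,p}(L^q)}+\norm{A(\cdot)u}_{L^p(L^q)}\lesssim\norm f_{L^p(L^q)}+\norm{u_0}_{(L^q,\dom A(0))_{1-1/p,p}}.
\]
\end{theorem}

\begin{proof}
The inequality in (a) is that in (b) with $\mu=\frac12$, so we treat both cases together. Uniqueness is Lemma~\ref{lem:positive}, and Lemma~\ref{lem:rbound} gives assumption (a) of Theorem~\ref{thm:abstract}. We verify the other two assumptions by estimating the difference of the operators in duality, as in \cite[Proposition 3.1]{Fac15}.

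\emph{Choice of exponents.} Since $\beta\le1$, the hypothesis gives $2/q'<3\mu$, and hence $\mu+2/q'<2$. We claim that there are
\[
0<\sigma_1<\min\{2,\mu+\tfrac2q\},\qquad 0<\sigma_2<\mu+\tfrac2{q'}
\]
such that
\begin{equation}\label{eq:exponents}
\beta(\sigma_1+\sigma_2-2)>\sigma_2/2.
\end{equation}
It suffices to check \eqref{eq:exponents} at the upper endpoints. If $\sigma_1=2$, it reads $\beta>\frac12$. If $\sigma_1=\mu+\frac2q$, it reads $2\mu\beta>\frac\mu2+\frac1{q'}$. Both are assumed. From \eqref{eq:exponents} and $\beta>\frac12$ we also get
\begin{equation}\label{eq:exponents2}
\beta\sigma_1>\sigma_2/2+\beta(2-\sigma_2)>1.
\end{equation}

\emph{The bilinear estimate.} Fix $s,t$ with $D(s)\ne D(t)$ and let $\delta=M|t-s|^\beta$. For $u\in\dom A(s)\subset L^q$ and $v\in\dom A(t)\subset L^{q'}$ put
\[
B(u,v)=\langle u,A(t)v\rangle-\langle A(s)u,v\rangle.
\]
Apply Lemma~\ref{lem:local} with $D=D(s)$, $\tilde D=D(t)$, $F=(\delta^{-2}+A(s))u$ and $G=(\delta^{-2}+A(t))v$. Then $B(u,v)=\langle(R-\tilde R)F,G\rangle$. Every point of $D(s)\triangle D(t)$ lies within $\delta$ of both interfaces. So the weight satisfies $w\lesssim(\delta/d_s)^{\sigma_1}$ and $w\lesssim(\delta/d_t)^{\sigma_2}$. Proposition~\ref{prop:hardy}, for $q$ and for $q'$, now gives
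\begin{equation}\label{eq:bilinear}
\begin{aligned}
|B(u,v)|\lesssim\delta^{-2}&\bigl(\delta^{\sigma_1}\norm u_q^{1-\sigma_1/2}\norm{A(s)u}_q^{\sigma_1/2}+\delta^2\norm{A(s)u}_q\bigr)\\
\times&\bigl(\delta^{\sigma_2}\norm v_{q'}^{1-\sigma_2/2}\norm{A(t)v}_{q'}^{\sigma_2/2}+\delta^2\norm{A(t)v}_{q'}\bigr).
\end{aligned}
\end{equation}
In what follows, $\norm f_q=\norm g_{q'}=1$, $\lambda\in\Sigma_\theta$ and $v=(\lambda+A(t))^{-1}g$. Thus $\norm v_{q'}\lesssim|\lambda|^{-1}$ and $\norm{A(t)v}_{q'}\lesssim1$.

\emph{Assumption {\normalfont(c)}.} For $u=A(s)^{-1}f$ we have
\[
\langle m_t(\lambda)(A(s)^{-1}-A(t)^{-1})f,g\rangle=B(u,v).
\]
As $\delta$ is bounded, \eqref{eq:bilinear} bounds this by a multiple of
\[
\delta^{\sigma_1+\sigma_2-2}|\lambda|^{\sigma_2/2-1}+\delta^{\sigma_1}.
\]
So (c) holds with $(\alpha_1,\gamma_1)=(\beta(\sigma_1+\sigma_2-2),\sigma_2/2)$ and $(\alpha_2,\gamma_2)=(\beta\sigma_1,1)$. The inequalities $\alpha_j>\gamma_j$ are \eqref{eq:exponents} and \eqref{eq:exponents2}.

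\emph{Assumption {\normalfont(b)}.} For $u=(\lambda+A(s))^{-1}f$ we have
\[
\langle(m_t(\lambda)-m_s(\lambda))f,g\rangle=\lambda B(u,v).
\]
Put $\gamma_0=(\sigma_1+\sigma_2-2)/2\in(0,1)$. If $\delta^2|\lambda|\le1$, then \eqref{eq:bilinear} gives $|\lambda B(u,v)|\lesssim(\delta^2|\lambda|)^{\gamma_0}$. If $\delta^2|\lambda|>1$, the same bound follows from the boundedness of $m_t(\lambda)$ and $m_s(\lambda)$. So (b) holds with $\alpha_0=2\beta\gamma_0>\gamma_0$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\begin{remark}
For any $\beta>\frac12$, condition (b) holds if $q$ is close to $1$. Hence, for measurable coefficients and Lipschitz interfaces, bounded right hand sides always produce solutions whose time derivative is an integrable function.
\end{remark}

\section{Counterexamples at and Below the Critical Exponent}

\begin{theorem}\label{thm:sharp}
Let $N\ge2$, $p,q\in(1,\infty)$ and $\beta\in(0,1]$. Suppose that one of the following holds.
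\begin{enumerate}
\item $q>\frac43$ and $\beta\le\frac54-\frac1q$.
\item $\beta<\frac12$.
\item $\beta=\frac12$ and $\frac1p+\frac1q<1$.
\end{enumerate}
Then there is a $\beta$-H\"older $C^1$ family on a smooth bounded domain in $\IR^N$ for which \eqref{nacp} with $a=I$ does not have maximal $L^p(L^q)$-regularity. In case {\normalfont(a)} some $f\in C_c^\infty((0,T)\times\Omega)$ has no strong solution in $L^p(L^q)$ with $u_0=0$.
\end{theorem}

Together with Theorem~\ref{thm:main}(a) this gives the following characterization.

\begin{corollary}
Let $q\in(1,\infty)$ and $\beta\in(0,1]$. Maximal $L^p(L^q)$-regularity holds for all $p\in(1,\infty)$, all continuous coefficients and all $\beta$-H\"older $C^1$ families if and only if $\beta>\max\{\frac12,\frac54-\frac1q\}$.
\end{corollary}

\subsection{Reduction to the half plane}

Let $T=1$, $u_0=0$ and $a=I$. Let $\Omega$ be a smooth bounded domain with $B_{11}^+\subset\Omega\subset\{x_N>0\}$. Let $D_0\subset B_9\cap\{x_N=0\}$ be the closure of a smooth domain in this hyperplane with $D_0\cap B_4=H\cap B_4$. For $h\colon[0,1]\to[-1,1]$ put
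\[
D(t)=D_0+h(t)e_1.
\]
This is a $C^1$ family, and it is $\beta$-H\"older if $h$ is.

Write $x=(y,z)$ with $y=(y_1,y_2)=(x_1,x_N)$ and $z\in\IR^{N-2}$. Let $\zeta(z)=(1-|z|^2)_+^3$, and note that $\Delta\zeta\ge-C\zeta$. If $N=2$, the variable $z$ is absent and $\zeta=1$. For $u(t)\in\dom A(t)$ we define on the half disc $\{|y|<2,\ y_2>0\}$
\[
U(t)=\int u(t)\zeta\,dz,\qquad G(t)=\int\bigl((u(t)-A(t)u(t))\zeta-u(t)\Delta\zeta\bigr)\,dz.
\]
Integrals and norms in $y$ refer to this half disc. For a strong solution in $L^p(L^q)$, the functions $U$, $\dot U$ and $G$ lie in $L^p(L^q)$.

Fix a smooth radial cut-off $0\le\chi\le1$ with compact support in $\{|y|<1\}$ and $\chi=1$ for $|y|\le\frac12$. For $0<r\le1$ put
\[
Z(y)=\Re\sqrt{y_1+iy_2},\qquad Z_r=\chi(\cdot/r)Z,\qquad\Psi_r=\Delta Z_r=r^{-3/2}\Psi_1(\cdot/r).
\]
The function $\Psi_r$ is smooth on the closed half plane and supported in $\{r/2\le|y|\le r\}$. We denote translates by $\phi^b(y)=\phi(y-be_1)$.

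Call $\phi$ \emph{admissible at $b\in[-1,1]$} if it is one of the functions $Z_r^b$, or if it is $C^{1,1}$ on the closed half plane, has compact support in $\{|y|<2\}$, and satisfies
\[
\phi(y_1,0)=0\quad\text{for }y_1\le b,\qquad\partial_2\phi(y_1,0)=0\quad\text{for }y_1\ge b.
\]
Let $\phi$ be admissible at $h(t)$. By Green's formula, $\phi\zeta\in\dom A(t)$, and $A(t)(\phi\zeta)=(1-\Delta)(\phi\zeta)$ is bounded. For $Z_r^b$, the boundary term on a small arc of radius $\eps$ about $be_1$ is $O(\eps^{1/2})$. Pairing with $u(t)$ gives
\begin{equation}\label{eq:green}
\int U(t)\Delta\phi=\int G(t)\phi.
\end{equation}
If $\phi=\phi_1+\phi_2$ with $\phi_1$ admissible at $h(t)$ and $\phi_2$ admissible at $h(s)$, it follows that
\begin{equation}\label{eq:switch}
\int U(t)\Delta\phi=\int G(t)\phi_1+\int G(s)\phi_2+\int(U(t)-U(s))\Delta\phi_2.
\end{equation}

\subsection{The exponent $\frac54-\frac1q$}

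We prove case (a). Since $\Omega$ is bounded, it is enough to consider $\frac43<q\le4$ and $\beta=\frac54-\frac1q>\frac12$. For the moment let $h$ be any $\beta$-H\"older function. We show that a strong solution forces $h$ to be more regular wherever the singularity $Z$ is present. Fix $q_0\in(\frac43,q)$.

\emph{Step 1: the coefficient of the singularity.} We extract it with the classical dual singular function, compare \cite{Gri85}. For $u(t)\in\dom A(t)\subset L^{q_0}$ set
\[
J_r(t,b)=\int U(t)\Psi_r^b,\qquad\kappa_r(t)=\partial_bJ_r(t,h(t))=-\int U(t)(\partial_1\Psi_r)^{h(t)}.
\]
The function $\partial_1(Z_r-Z_{\tilde r})$ is admissible at $0$, and $\norm{\partial_1Z_r}_{q_0'}=Cr^{3/2-2/q_0}$. By \eqref{eq:green}, the limit $\kappa(t)=\lim_{r\to0}\kappa_r(t)$ exists, and
\begin{equation}\label{eq:kappa}
|\kappa(t)|\lesssim\norm{A(t)u(t)}_{q_0},\qquad|\kappa_r(t)-\kappa(t)|\lesssim r^{3/2-2/q_0}\norm{A(t)u(t)}_{q_0}.
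\end{equation}
If $U(t)$ vanishes near $h(t)e_1$, then $\kappa(t)=0$. In polar coordinates $(\rho,\vartheta)$ we have $\Psi_1=(\chi''+2\chi'/\rho)Z$ and $Z\partial_1Z=\frac12\cos^2(\vartheta/2)$. So if $U(t)=Z^{h(t)}$ near $h(t)e_1$, then
\[
\kappa(t)=\int\Psi_1\partial_1Z=\frac\pi4\int_0^\infty(\rho\chi''+2\chi')\,d\rho=-\frac\pi4.
\]

\emph{Step 2: a solution with $\kappa\ne0$.} Let $Y_k=Z_{2^{-k}}-Z_{2^{-k-1}}$. This equals $2^{-k/2}Y_0(2^k\cdot)$ and vanishes for $|y|\le2^{-k-2}$. Mollifying $h$ at scale $4^{-k}$ gives functions $h_k$ with
\[
|h_k|\le1,\qquad|h-h_k|\lesssim4^{-k\beta},\qquad|h_k'|\lesssim4^{k(1-\beta)}.
\]
Since $\beta>\frac12$, there is $k_0$ with $|h-h_k|<2^{-k-2}$ for $k\ge k_0$. For these $k$, the function $Y_k^{h_k(t)}$ is admissible at $h(t)$ and vanishes near $h(t)e_1$. Put
\[
V(t)=\sum_{k\ge k_0}Y_k^{h_k(t)}=Z_{2^{-k_0}}^{h(t)}+\sum_{k\ge k_0}\bigl(Y_k^{h_k(t)}-Y_k^{h(t)}\bigr).
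\]
By scaling,
\[
\norm{\partial_tY_k^{h_k}}_{q_0}+\norm{Y_k^{h_k}-Y_k^h}_{W^{2,q_0}}\lesssim4^{k(5/4-1/q_0-\beta)},
\]
which is summable. Thus $t\,V(t)\zeta$ is a strong solution in $L^2(L^{q_0})$ for some right hand side. By Step 1, its coefficient is $\kappa(t)=-\frac\pi4t\int\zeta^2$.

Theorem~\ref{thm:main} gives maximal $L^2(L^{q_0})$-regularity. By \eqref{eq:kappa}, $f\mapsto\kappa$ is therefore a bounded non-zero linear map from $L^2(L^{q_0})$ to $L^2(0,1)$. By density there is $f\in C_c^\infty((0,1)\times\Omega)$ whose solution has $\kappa\ne0$ in $L^2(0,1)$. Suppose that this $f$ has a strong solution $u$ in $L^p(L^q)$. By Lemma~\ref{lem:positive} it is the same solution.

\emph{Step 3: a necessary condition on $h$.} We claim that
\begin{equation}\label{eq:necessary}
\int_0^{1-\tau}|\kappa(t)|\,|h(t+\tau)-h(t)|\,dt=o(\tau^\beta)\qquad\text{as }\tau\to0.
\end{equation}
Let $s=t+\tau$ and $r=\sqrt\tau$. For small $\tau$, the oscillation of $h$ on $[t,s]$ is at most $r$. Let $g_r(t)$ be the $L^q$-norm of $|G(t)|+|\dot U(t)|$ on $\{|y-h(t)e_1|<2r\}$. By dominated convergence, $g_r\to0$ in $L^1(0,1)$. From \eqref{eq:green} we get
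\[
J_r(t,h(s))-J_r(t,h(t))=\int(U(t)-U(s))\Psi_r^{h(s)}+\int G(s)Z_r^{h(s)}-\int G(t)Z_r^{h(t)}.
\]
As $\frac12+\frac2{q'}=2\beta$, we have $\norm{Z_r}_{q'}=C\tau^\beta$ and $\norm{\Psi_r}_{q'}=C\tau^{\beta-1}$. So the right hand side is bounded by
\[
C\tau^\beta\Bigl(\frac1\tau\int_t^sg_r+g_r(s)+g_r(t)\Bigr),
\]
whose integral in $t$ is $o(\tau^\beta)$.

Next we expand the left hand side. Proposition~\ref{prop:hardy} with $\sigma=\frac12+\frac2q-\eps$ gives, for $|b-h(t)|\le r$,
\[
|\partial_b^2J_r(t,b)|\lesssim r^{-7/2}\int_{|y-h(t)e_1|<2r}|U(t)|\lesssim r^{-1-\eps}\norm{A(t)u(t)}_q.
\]
By Taylor's formula the left hand side equals
\[
\kappa_r(t)(h(s)-h(t))+O\bigl(\tau^{2\beta-(1+\eps)/2}\norm{A(t)u(t)}_q\bigr).
\]
For small $\eps$ the error is $o(\tau^\beta)$ in $L^1$, because $\beta>\frac12$. Since $\kappa_r\to\kappa$ in $L^1$ by \eqref{eq:kappa}, this proves \eqref{eq:necessary}.

\emph{Step 4: the choice of $h$.} If $q=4$, then $\beta=1$, and $h(t)=t$ contradicts \eqref{eq:necessary}. If $q<4$, take the $\beta$-H\"older Weierstrass function
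\[
h(t)=\frac12\sum_{i\ge0}K^{-i\beta}\cos(2\pi K^it)
\]
with a large even integer $K$, and let $\tau=K^{-j}/2$. In $h(t+\tau)-h(t)$ the terms with $i>j$ vanish. Those with $i<j$ contribute at most $\frac\pi2K^{-j\beta}\sum_{l\ge1}K^{-l(1-\beta)}\le\frac14K^{-j\beta}$. Hence
\[
|h(t+\tau)-h(t)|\ge K^{-j\beta}\bigl(|\cos(2\pi K^jt)|-\tfrac14\bigr).
\]
The functions $|\cos(2\pi K^jt)|$ converge weakly$^*$ to $\frac2\pi>\frac14$. This contradicts \eqref{eq:necessary} and proves case (a).\qed

\subsection{Exponents below $\frac12$}

We prove case (b). For $k\ge2$ let $I_k=[4^{-k},2\cdot4^{-k}]$. Put $h(t)=2^{2-k}\sin(2\pi k4^kt)$ on $I_k$, and $h=0$ elsewhere. This function is $\beta$-H\"older for every $\beta<\frac12$. Suppose that maximal $L^p(L^q)$-regularity holds. With $r=2^{-k}$, set
\[
v(t,x)=(r^{-2}t-1)\,\frac{y_2}r\,\chi(y/r)\zeta(z),\qquad f=1_{I_k}|\dot v-\Delta v+v|.
\]
Then $\norm f_{L^p(L^q)}\lesssim r^{-2+2/p+2/q}$. By Lemma~\ref{lem:positive}, the solution $u$ is non-negative and vanishes before $I_k$.

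We have $u\ge v$ on $I_k$. Indeed, by Kato's inequality $(v-u-\eps)^+$ is a subsolution of the heat equation in $\Omega$. Its support is compact in $\Omega$, because $u\ge0$ and $v=0$ on $\partial\Omega$. So its integral is non-increasing, and it is zero initially.

Replace $U$ and $G$ by $U(r^2(1+t),ry)$ and $r^2G(r^2(1+t),ry)$, for $t\in(0,1)$ and $|y|<2$. The identity \eqref{eq:switch} is invariant under this scaling, and the interface is now at $4\sin(2\pi kt)$. Uniformly in $k$,
\[
\norm U_{L^\infty(L^q)}+\norm{\dot U}_{L^p(L^q)}+\norm G_{L^p(L^q)}\lesssim1,\qquad U(t,y)\gtrsim ty_2\quad\text{for }|y|\le\tfrac12.
\]
For large $k$, the times $t\in(\frac12,1-\frac1{2k})$ with $\sin(2\pi kt)\le-\frac12$ have measure at least $\frac1{10}$. By Chebyshev's inequality we can choose such a $t$ so that $\norm{G(t)}_q+\norm{G(s)}_q\lesssim1$, where $s=t+\frac1{2k}$. The interface is to the left of $-2$ at time $t$ and to the right of $2$ at time $s$.

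Fix a non-zero smooth function $\xi\ge0$ supported in $(-\frac14,\frac14)$. For $0<\eps<\frac14$ put
\[
\phi=\xi(y_1)\frac{(\eps-y_2)_+^2}\eps,\qquad\phi_2=-2\xi(y_1)\frac{y_2(\eps-y_2)_+^2}{\eps^2},\qquad\phi_1=\phi-\phi_2.
\]
On $\{y_2=0\}$ we have $\phi_2=0$ and $\partial_2\phi_1=0$, so \eqref{eq:switch} applies. The functions $\phi_1$, $\phi_2$ and $\partial_1^2\phi$ have $L^{q'}$-norm $\lesssim\eps^{1+1/q'}$, and $\norm{U(t)-U(s)}_q\lesssim k^{-1/p'}$. Therefore
\[
\eps\lesssim\frac2\eps\int_{y_2<\eps}U(t)\xi=\int U(t)\partial_2^2\phi\le C\eps^{1+1/q'}+C_\eps k^{-1/p'}.
\]
Letting first $k\to\infty$ and then $\eps\to0$ gives a contradiction.\qed

\subsection{The exponent $\frac12$}

We prove case (c). For a large $K$ put $\ell=\ell(t)=K\sqrt{1-t}$ and $h(t)=-\min\{1,4\ell(t)\}$. Suppose that $f=1$ has a strong solution $u$ in $L^p(L^q)$. Then $u\ge0$. We only consider times with $4\ell<1$.

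We first bound $U$ from below. Let $\psi(y)=(1-|y|^2)_+^3$, so that $\Delta\psi\ge-C_0\psi$, and put
\[
P(t,y)=\frac1{1-t}\exp\Bigl(-\frac{|y|^2}{4(1-t)}\Bigr),\qquad\psi_t=\psi(\cdot/\ell),\qquad\mathcal I(t)=\int U(t)P\psi_t.
\]
The radial function $P\psi_t$ is admissible at $h(t)$. Since $(\partial_t+\Delta)P=0$ and $y\cdot\nabla\psi_t\le0$,
\[
(\partial_t+\Delta)(P\psi_t)=P\Bigl(\Delta\psi_t-\frac{y\cdot\nabla\psi_t}{2(1-t)}\Bigr)\ge-\frac\gamma{1-t}P\psi_t,\qquad\gamma=\frac{C_0}{K^2}.
\]
Choose $K$ so that $\gamma<\frac1{q'}-\frac1p$. The equation and $u\ge0$ give $\dot U\ge G-CU+\int\zeta$. With \eqref{eq:green} we obtain $\mathcal I'>-(\frac\gamma{1-t}+C)\mathcal I$. Hence, for $t$ near $1$,
\begin{equation}\label{eq:lower}
\ell^{-2}\int_{|y|<\ell}U(t)\gtrsim\mathcal I(t)\gtrsim(1-t)^\gamma.
\end{equation}

For the upper bound, let $\omega_0\in C_c^\infty(\IR^2)$ be a radial probability density that is positive exactly on $\{|y|<\frac52\}$. Let $\omega_1$ be a probability measure on the line $\{y_2=0\}$ with a smooth density supported in $[-1,-\frac12]$. Put
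\[
\phi=\frac1{2\pi}\log|\cdot|*(\omega_0*\omega_1-\omega_1).
\]
By Newton's theorem, $\phi$ vanishes for $|y|\ge\frac72$. It is smooth on the closed upper half plane. There $\Delta\phi=\omega_0*\omega_1\ge0$, and $\Delta\phi\gtrsim1$ for $|y|\le1$. As $\phi$ is even in $y_2$, we have $\partial_2\phi(y_1,0+)=0$ for $y_1\notin[-1,-\frac12]$. Set
\[
\phi_2(y)=y_2\,\chi(0,y_2)\,\partial_2\phi(y_1,0+),\qquad\phi_1=\phi-\phi_2.
\]
For small $\tau$, Chebyshev's inequality provides $t\in(1-2\tau,1-\tau)$ and $s\in(1-\tau/64,1)$ with $\norm{G(t)}_q+\norm{G(s)}_q\lesssim\tau^{-1/p}$. With $\ell=\ell(t)$, the function $\phi_1(\cdot/\ell)$ is admissible at $h(t)=-4\ell$, and $\phi_2(\cdot/\ell)$ is admissible at $h(s)\ge-\ell/2$. So \eqref{eq:switch} yields
\[
\ell^{-2}\int_{|y|<\ell}U(t)\lesssim\ell^{2/q'}\tau^{-1/p}+\ell^{2/q'-2}\int_t^1\norm{\dot U}_q\lesssim\tau^{1/q'-1/p}.
\]
As $\tau\to0$ this contradicts \eqref{eq:lower}. The proof of Theorem~\ref{thm:sharp} is complete.\qed

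\subsection{Comments on the remaining cases}

For $C^1$ families and continuous coefficients, Theorems~\ref{thm:main} and~\ref{thm:sharp} decide every triple $(p,q,\beta)$ except those with $\beta=\frac12$, $q\le\frac43$ and $p\le q'$. We leave this endpoint open. For measurable coefficients, we do not know whether the dependence on $\mu$ in Theorem~\ref{thm:main}(b) is optimal when $\mu<\frac12$.

\end{document}
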